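# Band-centre asymptotics for a random hopping model in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle on the diamond lattice with bounded i.i.d. hopping amplitudes. When the bonds in one direction dominate, the model is an insulator and its integrated density of states is Hölder continuous at zero energy. We prove that at almost every point of the boundary of this phase the integrated density of states exceeds every power of the energy, however weak the disorder. In dimension four and higher this is false. The inverse of the hopping matrix is the partition function of a directed polymer, and the main step is an entropy argument showing that, in dimension 2+1, the moment Lyapunov exponent of this polymer has no linear piece at the origin.

## 1 Introduction

Let $d\ge2$, $D=d-1$ and $\mathcal S=\{0,e_1,\dots,e_D\}\subset\mathbb Z^D$. Place a white and a black site at each $x\in\mathbb Z\times\mathbb Z^D$, and join the black site $x$ to the white sites $x$ and $x-(1,e)$, $e\in\mathcal S$. This gives the honeycomb lattice for $d=2$ and the diamond lattice for $d=3$. Let $\xi(x)$ and $\xi_e(x)$ be i.i.d. non-constant random variables with values in an interval $[1/A,A]$. Given couplings $a_e>0$, the random hopping Hamiltonian is

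$$\begin{pmatrix}0&K^*\\K&0\end{pmatrix},\qquad (Kf)(x)=\xi(x)f(x)+\sum_{e\in\mathcal S}a_e\,\xi_e(x)\,f(x-(1,e)).$$

Write $K_L$ for the restriction of $K$ to the box $\{1,\dots,L\}^d$. The fraction of states with energy in $[-E,E]$ is

$$N(E)=\lim_{L\to\infty}L^{-d}\,\mathbb E\,\#\{\text{singular values of }K_L\text{ in }[0,E]\}.$$

The limit exists because cutting a box changes the count by at most the number of bonds cut.

Now consider paths with steps $(1,e)$, $e\in\mathcal S$. A step $(1,e)$ ending at $x$ has weight $a_e\xi_e(x)/\xi(x)$, and the weight of a path is the product over its steps. Let $M_n$ be the total weight of the $n$-step paths from the origin, and set

$$F=\lim_{n\to\infty}\frac1n\,\mathbb E\ln M_n,\qquad \Lambda(p)=\lim_{n\to\infty}\frac1n\ln\mathbb E M_n^p\quad(p\ge0).$$

The region $F<0$ is the *insulating phase*, in which the zero-energy Green function decays exponentially. Multiplying all the couplings by $\lambda$ adds $\ln\lambda$ to $F$. So for each $r\in\mathbb R^D$ there is exactly one choice of couplings with $a_{e_i}/a_0=e^{r_i}$ and $F=0$. We call it the *critical point with anisotropy $r$*.

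For the chain, Dyson [7] found that $N(E)$ is of order $|\ln E|^{-2}$; see also [13]. In the plane, Gade and Wegner [9, 10] predicted that $N(E)$ exceeds every power of $E$ in the metallic phase. Motrunich, Damle and Huse [18] refined this prediction and argued that its mechanism is absent for $d\ge3$. They also argued that rare strings of bonds give a non-universal power law in the insulating phase in any dimension. The planar transition is studied numerically in [19].

On the rigorous side, a Wegner estimate for random hopping is available away from zero energy [12]. At zero there is the general bound $N(E)\le C/|\ln E|$ of Craig and Simon [5]. To our knowledge it has been open whether bounded i.i.d. hopping can destroy Hölder continuity in three dimensions, and what becomes of the power law where the insulating phase ends. Our main result answers both questions.

**Theorem 1.1.** *Let $d=3$. For Lebesgue almost every $r\in\mathbb R^2$, at the critical point with anisotropy $r$,*

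$$\lim_{E\downarrow0}\frac{\ln N(E)}{\ln E}=0 .$$

*In particular $N$ is not Hölder continuous of any order at zero. For $d=2$ the same holds for every $r\in\mathbb R$.*

In terms of the dynamical exponent, defined by $N(E)\approx E^{d/z}$, the transition has $z=\infty$. The law of the amplitudes is arbitrary: it may be smooth or two-valued, and its variance may be as small as one likes. We obtain no rate of convergence, and for $d=3$ we do not decide any one prescribed value of $r$.

Our starting point resembles an idea of O'Connell and Ortmann [21]. By passing to the complement of a family of non-intersecting paths, they write a polymer partition function as a ratio of two sums, and find that it behaves like the *smallest* eigenvalue of a random matrix. In matrix language the ratio is a cofactor over a determinant, and in this form it needs neither planarity nor gamma weights. Kotowski and Virág [14] used the inverse matrix on the honeycomb lattice to obtain Tracy–Widom fluctuations for the smallest eigenvalue in a finite box. We use the inverse matrix to reduce Theorem 1.1 to a statement about polymers.

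**Theorem 1.2.** *Let $d=2$ and $r$ be arbitrary, or let $d=3$ and $r$ lie outside a set of measure zero. Then $\Lambda(p)>pF$ for every $p>0$.*

For $p=1$ and simple random walk, the corresponding inequality is the very strong disorder theorem of Comets and Vargas [3] in dimension 1+1 and of Lacoin [15] in dimension 2+1. Since $\Lambda(p)/p$ is non-decreasing, the inequality gets stronger as $p$ decreases, and Theorem 1.1 needs it for all small $p$. It can be read off from the explicit formula for the log-gamma polymer [11]. On a tree it fails at low temperature, because of the freezing transition of Derrida and Spohn [6].

The next proposition shows that neither criticality nor the restriction $d\le3$ can be dropped from Theorem 1.1.

**Proposition 1.3.** *(i) Let $d\ge2$, $F<0$ and $p_*=\sup\{p:\Lambda(p)<0\}$. Then $p_*\in(0,\infty]$ and $\ln N(E)/\ln E\to p_*$ as $E\downarrow0$.*

*(ii) Let $d\ge4$ and fix $r$. If $A$ is close enough to $1$, then $N(E)\le CE^2$ at the critical point with anisotropy $r$.*

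Multiplying the couplings by $\lambda$ adds $p\ln\lambda$ to $\Lambda(p)$. So Theorem 1.2 also shows that $p_*\to0$ as one approaches the critical points of Theorem 1.1 along a ray.

Section 2 connects small eigenvalues with the polymer. Section 3 proves Theorem 1.2, and Section 4 deduces the asymptotics of $N$. The proofs of the lemmas are collected in Section 5.

## 2 Dimers, polymers and small eigenvalues

Define $(Tf)(x)=\sum_e a_e\xi_e(x)\xi(x)^{-1}f(x-(1,e))$. Conjugating $K$ by the sign $(-1)^t$, where $x=(t,y)$, turns it into $\xi\,(1-T)$. Let $N_0$ be defined like $N$, with $1-T$ in place of $K$. Then

$$N_0(E/A)\le N(E)\le N_0(AE),$$

so it is enough to study $N_0$. Let $Z(x,x')$ be the total weight of the paths from $x$ to $x'$, with $Z(x,x)=1$. Put $Z_n(y)=Z(0,(n,y))$, which vanishes unless $y\in\{0,\dots,n\}^D$. We call the variables $\xi(s,\cdot)$, $\xi_e(s,\cdot)$ the *slice* $s$.

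**Proposition 2.1.** *We have $\det(1-T_L)=1$ and $(1-T_L)^{-1}(x',x)=Z(x,x')$.*

*Proof.* The matrix is triangular with unit diagonal. Its determinant has a single term, the dimer cover that matches each black site to the white site at the same place. The relevant cofactor is a sum over covers of the box with the black site $x$ and the white site $x'$ removed. Discard from such a cover the dimers that it shares with the first one. Time increases along the remaining bonds, so they form no cycle, and they make up a single path from $x$ to $x'$. For a path of $k$ steps, the sign $(-1)^k$ of the permutation cancels the signs of the $k$ entries. Finally, paths are monotone in each coordinate, so every path from $x$ to $x'$ stays in the box. ∎

For $d=2$, with gamma weights on one type of step and unit weights on the other, $Z$ is the partition function studied in [21].

The singular values of $1-T_L$ are bounded and have product one. This gives $N_0(E)\le C/|\ln E|$, and in particular $N(0)=0$.

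We say that there is an *$(h,R)$-peak* if $M_s\ge e^h\max(1,M_t)$ for some $s<t\le R$. Let $\Pi(h,R)$ be the probability of this event.

**Proposition 2.2.** *For $h>0$ and integers $R\ge1$,*

$$N_0\big(2(R+1)^{D/2}e^{-h}\big)\ge(R+1)^{-d}\,\Pi(h,R).\tag{2.1}$$

*For $p>0$ and $\kappa=\min(1,1/p)$,*

$$N_0(E)\le E^p\Big(\sum_{n,y}\big(\mathbb EZ_n(y)^p\big)^\kappa\Big)^{1/\kappa},\qquad N_0(E)\le E^2\sum_{n,y}\mathbb EZ_n(y)^2.\tag{2.2}$$

*Proof.* Given a peak, let $f(n,y)=Z_n(y)$ for $0\le n<t$, and $f=0$ elsewhere. Then $(1-T)f$ equals $1$ at the origin, equals $-Z_t(y)$ at $(t,y)$, and vanishes elsewhere. Hence

$$\|(1-T)f\|_2\le1+M_t\le2e^{-h}M_s,\qquad \|f\|_2\ge(R+1)^{-D/2}M_s.$$

Both functions are supported in $\{0,\dots,R\}^d$. Tile the box by translates of this cube. Each tile carries such a function with probability at least $\Pi(h,R)$, and the min-max principle gives (2.1).

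Let $G=(1-T_L)^{-1}$. The number of singular values of $1-T_L$ in $[0,E]$ is at most $E^p\|G\|_p^p$, where $\|\cdot\|_p$ is the Schatten quasi-norm. For $p=2$ this is the second bound in (2.2). For the first, write $G=\sum G_{n,y}$, where $G_{n,y}$ keeps only the entries $G(x+(n,y),x)$. The non-zero singular values of $G_{n,y}$ are these entries. The functional $(\mathbb E\|\cdot\|_p^p)^\kappa$ is subadditive: for $p\ge1$ it is a norm, and for $p<1$ we have $\|G+G'\|_p^p\le\|G\|_p^p+\|G'\|_p^p$ by [16]. The bound follows. ∎

We will also use the following standard facts.

**Lemma 2.3.** *The limits $F$ and $\Lambda$ exist, $\Lambda$ is convex, and:*

*(i) $\Lambda(p)=\sup_{n\ge1,\,y}n^{-1}\ln\mathbb EZ_n(y)^p$ for $p>0$;*

*(ii) $\mathbb EM_n^p\ge(n+1)^{-D}e^{n\Lambda(p)}$ for $0<p\le1$;*

*(iii) $\mathbb P(\ln M_n\ge nF+u)\le e^{-cu^2/n}$ for $u\ge0$, and $pF\le\Lambda(p)\le pF+Cp^2$.*

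## 3 Entropy of the tilted polymer

In this section we prove Theorem 1.2. Write $\Lambda_r(p)$ for the Lyapunov exponent with couplings $(1,e^{r_1},\dots,e^{r_D})$. By Hölder's inequality it is convex in $r$. Alexandrov's theorem [8] says that a finite convex function has a second-order Taylor expansion at almost every point. So for almost every $r$ and every rational $p>0$ there are $v\in\mathbb R^D$ and $C<\infty$ with

$$\Lambda_{r+u}(p)\le\Lambda_r(p)+p\,v\cdot u+C|u|^2\qquad(|u|\le1).\tag{3.1}$$

When $d=3$ we assume that $r$ has this property. It plays the role of the directions of curvature of Newman and Piza [20].

By scaling we may assume $F=0$, so that $\Lambda\ge0$. Suppose that the theorem fails. By convexity there is then a rational $p\in(0,1/2]$ with

$$\Lambda(p)=\Lambda(2p)=0.\tag{3.2}$$

We show that the environment then carries more information about the position of the polymer than there is room for. Information gained on small scales makes it easier to gain more on larger ones, and this feedback diverges because $\sum1/(\tau\ln\tau)=\infty$. Recurrence drives the arguments of [2, 15] in a similar way.

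Below, $n$ is large. Constants may depend on $p$ and on the model, but not on $n$ or on the scales $\tau$ and $W$. We write $H$, $I$ and $\mathrm{KL}$ for entropy, mutual information and relative entropy, and use their chain rules and convexity properties [4].

**Step 1: the tilted measure.** Let $\omega$ be the collection of variables attached to $\{1,\dots,n\}\times\{0,\dots,n\}^D$. Write $X=(X_0,\dots,X_n)$ for the positions of a path from the origin. Let $Z(\Gamma)$ be the weight of a set $\Gamma$ of such paths, and put $Z=M_n$. Define a joint law of environment and path by

$$\tilde{\mathbb P}(d\omega,\,X\in\Gamma)=\frac{Z^{p-1}Z(\Gamma)}{\mathbb EZ^p}\,\mathbb P(d\omega).$$

For $p=1$ this is the usual size-biased measure. All entropies are taken under $\tilde{\mathbb P}$.

By (3.2) and Lemma 2.3,

$$\mathbb EZ^p\ge(n+1)^{-D},\qquad \mathbb EZ^{2p}\le\sum_y\mathbb EZ_n(y)^{2p}\le(n+1)^D.\tag{3.3}$$

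By Jensen's inequality, the relative entropy of the law of $\omega$ with respect to $\mathbb P$ is at most $\ln\big(\mathbb EZ^{2p}/(\mathbb EZ^p)^2\big)\le3D\ln(n+1)$. Since $I(X_t;\omega)\le H(X_t)\le D\ln(n+1)$, we get for every $t$

$$\tilde{\mathbb E}\,\mathrm{KL}\big(\text{law of }\omega\text{ given }X_t\,\big\|\,\mathbb P\big)\le4D\ln(n+1).\tag{3.4}$$

The dimension enters the proof only through the next lemma.

**Lemma 3.1.** *There are $v\in\mathbb R^D$ and integers $w_\tau$, $\tau\ge2$, with $w_\tau\ge\sqrt\tau$ and $w_\tau^D\le C\tau\ln\tau$, such that for $2\le\tau\le n^{1/4}$,*

$$\frac1{n-\tau}\sum_{s=1}^{n-\tau}\tilde{\mathbb P}\big(|X_{s+\tau}-X_s-v\tau|_\infty>w_\tau\big)\le\frac C\tau .$$

**Step 2: the information in one weight.** Let $\mathcal F_s$ be generated by the slices $1,\dots,s$. Fix $s\ge1$ and $t=s+\tau\le n$, and put

$$\pi=\tilde{\mathbb P}(\,\cdot\mid\mathcal F_{s-1}),\qquad B_y=\{z\in\mathbb Z^D:|z-y-v\tau|_\infty\le w_\tau\},\qquad \rho(y)=\frac{\pi(X_s=y)}{\pi(X_t\in B_y)}.$$

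Set $b=A^8$ and $\delta=p/(4b^4)$. Call $y$ *regular* if $\pi(X_s=y)>0$ and

$$\pi(X_s=y,\ X_t\notin B_y)\le\delta\,\pi(X_s=y).$$

From now on, averaging over $s$ means that $s$ is uniform on $\{1,\dots,n-\tau\}$ and independent of everything else. By Lemma 3.1 and Markov's inequality, averaging over $s$,

$$\tilde{\mathbb P}(X_s\text{ is not regular})\le C/\tau.\tag{3.5}$$

Let $\eta_y=1/\xi(s,y)$, and let $\nu$ be its law under $\mathbb P$. Order the sites $y$ in some way, and let $\mathcal G_y$ be generated by $\mathcal F_{s-1}$ and the $\eta_{y'}$ with $y'$ before $y$. For $U\subset\mathbb Z^D$, let $\nu_U$ be the law of $\eta_y$ under $\tilde{\mathbb P}$, given $\mathcal G_y$ and $X_t\in U$.

**Lemma 3.2.** *If $y$ is regular, then*

$$\tilde{\mathbb P}(X_t\in B_y\mid\mathcal G_y)\;\mathrm{KL}(\nu_{B_y}\|\nu)\ge c\,\pi(X_s=y)\,\rho(y).$$

*The same holds with $\nu$ replaced by $\nu_U$, provided that $\pi(X_t\in B_y)\le\delta\,\pi(X_t\in U)$.*

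For an integer $w$, partition $\mathbb Z^D$ into the standard grid of cubes of side $w$, and let $[y]_w$ be the cube containing $y$. Define

$$\Delta_t(w)=D\ln w-H\big(X_t\,\big|\,\mathcal F_{t-1},[X_t]_w\big),\qquad \Delta(w)=\frac1n\sum_{t=1}^n\Delta_t(w).$$

These numbers lie in $[0,D\ln w]$. They measure how well the past environment locates the path inside its cube.

**Lemma 3.3.** *For each $C_1$ there are $c>0$ and $\tau_0$ such that the following holds for $\tau_0\le\tau\le n^{1/4}$, averaging over $s$. If an event $G$, which may depend on further independent randomness, has $\tilde{\mathbb P}(G^c)\le C_1/\ln w_\tau$, then*

$$\tilde{\mathbb E}[\rho(X_s);G]\ge c\,\frac{e^{\Delta(w_\tau)}}{\tau\ln\tau}.$$

**Step 3: a global bound.** Expand the left side of (3.4) by the chain rule. Reveal the slices in order of time, and in each slice reveal the $\eta_y$ first. All terms are non-negative. The term of $\eta_y$ in slice $s$ is

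$$\tilde{\mathbb E}\sum_z\tilde{\mathbb P}(X_t=z\mid\mathcal G_y)\,\mathrm{KL}(\nu_{\{z\}}\|\nu)\ \ge\ \tilde{\mathbb E}\big[\tilde{\mathbb P}(X_t\in B_y\mid\mathcal G_y)\,\mathrm{KL}(\nu_{B_y}\|\nu)\big],$$

by convexity. By Lemma 3.2, slice $s$ contributes at least $c\,\tilde{\mathbb E}[\rho(X_s);X_s\text{ regular}]$. Sum over $s$, average over $t\in\{1,\dots,n\}$, and group the terms by $\tau=t-s$. Then (3.5) and Lemma 3.3 give

$$\sum_{\tau_0\le\tau\le n^{1/4}}\frac{e^{\Delta(w_\tau)}}{\tau\ln\tau}\le C\ln n.\tag{3.6}$$

**Step 4: a bound inside a cube.** Let $W_0\le W\le n^{1/4}$, with $W_0$ a large constant. Shift the grid of side $W$ by an independent uniform vector in $\{0,\dots,W-1\}^D$. Let $U(z)$ be the shifted cube containing $z$. Each standard cube meets at most $2^D$ shifted ones, so for every value of the shift

$$H\big(X_t\,\big|\,\mathcal F_{t-1},U(X_t)\big)\ge D\ln W-\Delta_t(W)-D\ln2.\tag{3.7}$$

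As $H(X_t\mid U(X_t))\le D\ln W$, it follows that

$$I\big(X_t;\mathcal F_{t-1}\,\big|\,U(X_t)\big)\le\Delta_t(W)+D\ln2.\tag{3.8}$$

Call $y$ *good* if it is regular, $B_y$ lies in one shifted cube $U$, and $\pi(X_t\in B_y)\le\delta\,\pi(X_t\in U)$. Expand (3.8) by the chain rule in the same order as before. The term of $\eta_y$ in slice $s$ is

$$\tilde{\mathbb E}\sum_z\tilde{\mathbb P}(X_t=z\mid\mathcal G_y)\,\mathrm{KL}\big(\nu_{\{z\}}\,\big\|\,\nu_{U(z)}\big).$$

For good $y$, keep only $z\in B_y$ and apply convexity and the second part of Lemma 3.2. Slice $s$ therefore contributes at least $c\,\tilde{\mathbb E}[\rho(X_s);X_s\text{ good}]$.

**Lemma 3.4.** *If $w_\tau\le\sqrt W$ then, averaging over $s$ and the shift,*

$$\tilde{\mathbb P}(X_s\text{ is not good})\le\frac C{\sqrt\tau}+C\,\frac{\Delta(W)+1}{\ln W}.$$

Call $\tau$ *admissible* if $\tau\ge\tau_0$ and $\ln w_\tau\le\ln W/(\Delta(W)+2)$. In that case $w_\tau\le\sqrt W$ and $\tau\le n^{1/4}$, and the bound in Lemma 3.4 is at most $C_1/\ln w_\tau$. Average (3.8) over $t$ and the shift, and apply Lemma 3.3, increasing $\tau_0$ if necessary. We obtain

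$$\Delta(W)+C\ \ge\ c\sum_{\tau\text{ admissible}}\frac{e^{\Delta(w_\tau)}}{\tau\ln\tau}.\tag{3.9}$$

**Step 5: iteration.** We may assume that $\ln w_\tau\le2\ln\tau$ for $\tau\ge\tau_0$. For each $W$, either $\Delta(W)+2>\sqrt{\ln W}$, or every $\tau\ge\tau_0$ with $\ln\tau\le\frac12\sqrt{\ln W}$ is admissible.

In the second case, insert $\Delta(w_\tau)\ge0$ in (3.9). In both cases we find constants $c_1>0$ and $W_1$ such that

$$\Delta(W)\ge c_1\ln\ln W\qquad(W_1\le W\le n^{1/4}).$$

Now insert this improved bound in (3.9). In the second case the sum is at least

$$c\sum_\tau\frac{(\ln\tau)^{c_1-1}}\tau-C\ \ge\ c\,(\ln W)^{c_1/2}-C.$$

So there are constants $c_2>0$ and $W_2$ such that

$$\Delta(W)\ge(\ln W)^{c_2}\qquad(W_2\le W\le n^{1/4}).$$

The terms of (3.6) with $\frac12n^{1/8}\le\tau\le n^{1/8}$ now give

$$\frac{\exp\big(c(\ln n)^{c_2}\big)}{\ln n}\le C\ln n.$$

This is false for large $n$. Hence (3.2) is impossible, and Theorem 1.2 is proved. ∎

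## 4 Asymptotics

By (2.1), a lower bound on $N_0$ requires the partition function to rise and then fall. A positive Lyapunov exponent supplies the rise.

**Lemma 4.1.** *Suppose that $\Lambda(p)>0$ and $p'>p$. For all large $h$ there is $n\le Ch$ such that $\mathbb P(\ln M_n\ge h)\ge e^{-p'h}$. Here $C$ does not depend on $h$.*

*Proof of Theorem 1.1.* We have $F=0$. Fix $0<p\le1/(32D)$, so that $\Lambda(p)>0$ by Theorem 1.2. Let $h$ be large and $q=e^{-5ph}$. By Lemma 4.1 there is $n\le Ch$ with $\mathbb P(\ln M_n\ge4h)\ge q$. Put $m=\lceil q^{-3}\rceil$ and $R=mn$. For large $h$,

$$\ln(R+1)\le16ph\le\frac h{2D}.\tag{4.1}$$

For $0\le k<m$, let $y_k$ be the first maximiser of $Z_{kn}(\cdot)$ in some fixed order. Say that block $k$ *succeeds* if the $n$-step paths from $(kn,y_k)$ have total weight at least $e^{4h}$. Since $y_k$ depends only on earlier slices, these events are independent, each with probability at least $q$. Put $L_k=\ln M_{kn}$. By (4.1), success of block $k$ implies

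$$L_{k+1}\ge L_k-D\ln(R+1)+4h\ge L_k+3h.$$

Suppose that block $0$ succeeds and that there is no $(h,R)$-peak. Then $L_k^*=\max_{1\le i\le k}L_i$ is at least $4h$, and the absence of a peak gives $L_k>L_k^*-h$ for all $k\ge1$. Each later success therefore raises $L^*$ by at least $2h$. By Chebyshev's inequality, with probability at least $1/2$ there are at least $q(m-1)/2$ later successes, independently of block $0$. Consequently

$$\Pi(h,R)+\mathbb P\big(\ln M_R\ge hq(m-1)\big)\ge q/2.$$

By Lemma 2.3(iii), the second term is at most $\exp(-c\,h^2q^2m/n)\le\exp(-c'h/q)$, which is less than $q/4$ for large $h$. Thus $\Pi(h,R)\ge q/4$, and (2.1) and (4.1) give

$$N_0(e^{-h/2})\ge e^{-(6+16d)ph}$$

for all large $h$. Since $p$ can be taken arbitrarily small, the theorem follows. ∎

*Proof of Proposition 1.3.* (i) Lemma 2.3(iii) gives $p_*>0$. For $0<p<p_*$ we have $\Lambda(p)<0$. The first sum in (2.2) then converges by Lemma 2.3(i), so $N_0(E)\le CE^p$.

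Now suppose $p_*<p<p'$. By convexity $\Lambda(p)>0$. Take $n$ from Lemma 4.1, and let $R=\lceil C'h\rceil$. If $C'$ is large, then $R>n$ and, by Lemma 2.3(iii), $\mathbb P(M_R>1)\le e^{-2p'h}$. Hence $\Pi(h,R)\ge e^{-p'h}/2$, and (2.1) gives $N_0(E)\ge E^{p'+o(1)}$.

(ii) We use the classical second moment argument [1]. Scale the couplings so that the mean step weights $\bar a_e$ sum to one. Then $\Lambda(1)=0$, and $\bar a$ is a step distribution that depends only on $r$. Two independent walks with this step distribution meet again with some probability $\theta<1$, because their difference is a genuinely $D$-dimensional walk and $D\ge3$.

Each step weight is at most $A^4$ times its mean. Decomposing a pair of paths according to its meeting times gives

$$\sum_{n,y}\mathbb EZ_n(y)^2\le\sum_{k\ge0}(A^4\theta)^k,$$

which is finite when $A^4\theta<1$. In that case $\Lambda(2)\le0=\Lambda(1)=\Lambda(0)$. By convexity $\Lambda$ vanishes on $[0,2]$, and Lemma 2.3(iii) gives $F=0$. So these are the critical couplings, and the second bound in (2.2) applies. ∎

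## 5 Proofs of the lemmas

### 5.1 Proof of Lemma 2.3

Concatenating paths shows that $m_n=\max_y\mathbb EZ_n(y)^p$ is supermultiplicative. Moreover

$$m_n\le\mathbb EM_n^p\le(n+1)^{D(1+p)}m_n.$$

Fekete's lemma gives the existence of $\Lambda$ and (i). Convexity follows from Hölder's inequality.

For $p\le1$ the sequence $\sum_y\mathbb EZ_n(y)^p$ is submultiplicative, with growth rate $\Lambda(p)$. It is therefore at least $e^{n\Lambda(p)}$, which gives (ii).

By Jensen's inequality, applied to the endpoint distribution, $\mathbb E\ln M_n$ is superadditive. So $F$ exists and $\mathbb E\ln M_n\le nF$. Changing one slice changes $\ln M_n$ by at most $4\ln A$. The bounded differences inequality [17] then gives

$$\mathbb E\exp\big(p(\ln M_n-\mathbb E\ln M_n)\big)\le e^{Cp^2n}.$$

This and Jensen's inequality yield (iii). ∎

### 5.2 Proof of Lemma 3.1

For $D=1$ take $v=0$ and $w_\tau=\tau$; the probabilities are then zero.

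Let $D=2$, and take $v$ from (3.1). Replacing $r$ by $r+u$, with $a_0$ fixed, multiplies $Z_\ell(y)$ by $e^{u\cdot y}$. By Lemma 2.3(i), (3.1) and (3.2),

$$\mathbb EZ_\ell(y)^p\le\exp\big(C\ell|u|^2-p\,u\cdot(y-v\ell)\big)\qquad(|u|\le1).$$

Only $|y|\le\ell$ matters. Taking $u$ to be a small constant times $(y-v\ell)/\ell$, we get

$$\mathbb EZ_\ell(y)^p\le\exp\big(-c|y-v\ell|^2/\ell\big)\le1.\tag{5.1}$$

Set $w_\tau=\lceil C_0\sqrt{\tau\ln\tau}\,\rceil$, with $C_0$ large. Call $s$ *long* if $|X_{s+\tau}-X_s-v\tau|_\infty>w_\tau$. Put $k=\lceil n/\tau^2\rceil$, and let $\Gamma$ be the set of paths with at least $k\tau$ long times. Since $Z^{p-1}Z(\Gamma)\le Z(\Gamma)^p$, (3.3) gives

$$\tilde{\mathbb P}(X\in\Gamma)\le(n+1)^D\,\mathbb EZ(\Gamma)^p.$$

A path in $\Gamma$ has $k$ long times at mutual distance at least $\tau$. There are at most $\binom nk\le(e\tau^2)^k$ choices for them. The corresponding intervals $[s,s+\tau]$ cut $[0,n]$ into $2k+1$ segments, of lengths $\ell_i\ge0$. By the inequality of arithmetic and geometric means, the number of choices for the positions at the ends of the segments is at most

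$$\prod_i(\ell_i+1)^D\le(1+\tau^2)^{3Dk}.$$

Given all these choices, the partition functions of the segments are independent. By (5.1), each has $p$-th moment at most $1$, and the $k$ long ones have $p$-th moment at most $\tau^{-cC_0^2}$. Using $(\sum x_i)^p\le\sum x_i^p$, we obtain

$$\mathbb EZ(\Gamma)^p\le\big[e\tau^2(1+\tau^2)^{3D}\tau^{-cC_0^2}\big]^k\le e^{-k}$$

if $C_0$ is large. As $k\ge\sqrt n$, it follows that $\tilde{\mathbb P}(X\in\Gamma)\le1/n$ for large $n$. The expected number of long times is thus at most $k\tau+1\le3n/\tau$. ∎

### 5.3 Proof of Lemma 3.2

Changing slice $s$ arbitrarily within $[1/A,A]$ changes the weight of every path by a factor of at most $A^4$. It therefore changes $Z^{p-1}Z(\Gamma)$ by a factor of at most $b=A^8$, for every set of paths $\Gamma$. For $z\in[1/A,A]$ define

$$g_\Gamma(z)=\mathbb E\big[Z^{p-1}Z(\Gamma)\,\big|\,\mathcal G_y,\ \eta_y=z\big],\qquad \Theta=\mathbb E[Z^p\mid\mathcal F_{s-1}].$$

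Here $g_\Gamma(z)$ is obtained by setting $\eta_y=z$ and integrating out the unrevealed variables under $\mathbb P$. Then

$$b^{-1}\Theta\,\pi(\Gamma)\le g_\Gamma(z)\le b\,\Theta\,\pi(\Gamma).\tag{5.2}$$

Write $B=B_y$, identify a set $U\subset\mathbb Z^D$ with the event $\{X_t\in U\}$, and let $Y=\{X_s=y\}$. The law $\nu_U$ has density proportional to $g_U$ with respect to $\nu$.

The weight of a path is proportional to $\eta_y$ if the path is in $Y$, and does not depend on $\eta_y$ otherwise. Hence

$$\eta_y\frac{\partial}{\partial\eta_y}\big[Z^{p-1}Z(\Gamma)\big]=Z^{p-1}Z(\Gamma\cap Y)-(1-p)Z^{p-2}Z(Y)Z(\Gamma).$$

Since $0\le Z(\Gamma)\le Z$, this gives

$$p\,g_Y(z)-g_{Y\setminus\Gamma}(z)\le z\,g_\Gamma'(z)\le g_Y(z).$$

If $y$ is regular, then (5.2) yields

$$\frac{z\,g_B'(z)}{g_B(z)}\ge\frac{p}{2b^2}\,\rho(y).$$

If $\pi(B)\le\delta\,\pi(U)$, it also yields

$$\frac{z\,g_U'(z)}{g_U(z)}\le b^2\,\frac{\pi(Y)}{\pi(U)}\le b^2\delta\,\rho(y)=\frac p{4b^2}\,\rho(y).$$

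Let $f_1$ be the density of $\nu_B$ with respect to $\nu$, and let $f_2$ be either $1$ or the density of $\nu_U$. Both take values in $[b^{-2},b^2]$. The function $\phi=\frac12\ln(f_1/f_2)$ is bounded by a constant, and its derivative with respect to $\ln z$ is at least $c\rho(y)$. Relative entropy dominates the squared Hellinger distance, so

$$\mathrm{KL}(f_1\nu\,\|\,f_2\nu)\ge\int f_2\,(e^\phi-1)^2\,d\nu\ge c\,\mathrm{Var}_\nu(\phi)\ge c'\rho(y)^2\,\mathrm{Var}(\ln\xi).$$

The last variance is positive. Finally, (5.2) gives $\tilde{\mathbb P}(B\mid\mathcal G_y)\ge b^{-2}\pi(B)$, and $\pi(B)\rho(y)^2=\pi(Y)\rho(y)$. ∎

### 5.4 Proof of Lemma 3.3

Write $w=w_\tau$, and let $\zeta$ be the value at $y=X_s$ of

$$\ln\frac{w^D\,\pi(X_s=y)}{\pi(X_s\in[y]_w)+\pi(X_t\in B_y)}.$$

Then $\zeta\le D\ln w$ and $e^\zeta\le w^D\rho(X_s)$.

As $Q$ ranges over the cubes of the grid, the sets $\bigcup_{y\in Q}B_y$ cover each point at most $4^D$ times. The ratio $\pi(X_t\in B_y)/\pi(X_s\in[y]_w)$, evaluated at $y=X_s$, therefore has mean at most $4^D$. By Jensen's inequality, for fixed $s$,

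$$\tilde{\mathbb E}\zeta\ge\Delta_s(w)-\ln(1+4^D).$$

The average of $\Delta_s(w)$ over $s\le n-\tau$ is at least $\Delta(w)-\tau D\ln w/n\ge\Delta(w)-1$. So, averaging over $s$,

$$\tilde{\mathbb E}[\zeta;G]\ge\Delta(w)-C-DC_1.$$

Jensen's inequality applied to $\zeta\mathbf 1_G$ now gives

$$w^D\,\tilde{\mathbb E}[\rho(X_s);G]\ge e^{\Delta(w)-C-DC_1}-\frac{C_1}{\ln w}.$$

Since $\Delta(w)\ge0$, the last term is at most half of the first once $\tau_0$ is large. It remains to use $w^D\le C\tau\ln\tau$. ∎

### 5.5 Proof of Lemma 3.4

Write $w=w_\tau$. By (3.5), $X_s$ is not regular with probability at most $C/\tau$. The set $B_{X_s}$ meets more than one shifted cube with probability at most $D(2w+1)/W\le C/\sqrt\tau$. By Lemma 3.1, $X_t\notin B_{X_s}$ with probability at most $C/\tau$.

To treat the remaining case, fix $s$ and the shift. For each shifted cube $U$, let $V_U$ be the union of the sets $B_y\subset U$ with

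$$\pi(X_t\in B_y)>\delta\,\pi(X_t\in U).$$

This is an $\mathcal F_{s-1}$-measurable set. If $X_s$ is not good and none of the three events above occurs, then $X_t\in V_{U(X_t)}$. Let $\sigma$ be the probability of the latter event.

A maximal disjoint subfamily of these sets $B_y$ has at most $1/\delta$ members, and every other set in the family meets one of them. Hence

$$|V_U|\le(9w)^D/\delta\le W^{3D/4}$$

when $W_0$ is large. Revealing first whether $X_t\in V_{U(X_t)}$, as in Fano's inequality, we obtain

$$H\big(X_t\,\big|\,\mathcal F_{s-1},U(X_t)\big)\le\ln2+D\ln W-\tfrac14\sigma D\ln W.$$

Conditioning on $\mathcal F_{t-1}$ instead can only lower the left side. So (3.7) gives

$$\sigma\le C\,\frac{\Delta_t(W)+1}{\ln W}.$$

The average of $\Delta_{s+\tau}(W)$ over $s$ is at most $2\Delta(W)$, which completes the proof. ∎

### 5.6 Proof of Lemma 4.1

By Lemma 2.3(i) there are $\ell$ and $y$ such that $\chi=\ln Z_\ell(y)$ satisfies $\mathbb Ee^{p\chi}>1$. The variable $\chi$ is bounded. Following the points $k(\ell,y)$ gives $\ln M_{m\ell}\ge S_m$, where $S_m$ is a sum of $m$ independent copies of $\chi$.

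Tilt the law of each copy by $e^{p\chi}$, and write $\hat{\mathbb P}$ for the resulting measure. The function $\ln\mathbb Ee^{q\chi}$ is convex in $q$, zero at $0$ and positive at $p$, so the tilted mean $\mu$ is positive. Choose $\epsilon>0$ with $p(1+2\epsilon)<p'$, and let $m=\lceil(1+\epsilon)h/\mu\rceil$. Since $\mathbb Ee^{p\chi}>1$,

$$\mathbb P(S_m\ge h)\ge e^{-p(1+2\epsilon)h}\;\hat{\mathbb P}\big(h\le S_m\le(1+2\epsilon)h\big).$$

The last probability tends to one by the law of large numbers. Take $n=m\ell$. ∎
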